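# Reciprocity of the Poincaré series of a Hecke symmetry via partial traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dung and Hai proved that the Poincaré series of the quadratic algebras of a Hecke symmetry have reciprocal numerator and skew-reciprocal denominator. Their proof uses the representation theory of a Hopf algebra that is in general not cosemisimple. We give a short proof by linear algebra. The series is determined by the powers of one operator on $\operatorname{End}V$, and a partial trace of the braid relation shows that inverting this operator amounts to replacing $R$ by $R^{-1}$.

## 1. Introduction

Let $V$ be a finite-dimensional vector space over a field $K$ of characteristic zero. Let $q\in K^\times$ be either $1$ or not a root of unity, so that $[k]=1+q+\dots+q^{k-1}\neq0$ for all $k\ge1$. For $R\in\operatorname{End}(V\otimes V)$, write $R_i$ for $R$ acting on factors $i,i+1$ of a tensor power of $V$. We call $R$ a *Hecke operator* with parameter $q$ if
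$$R_1R_2R_1=R_2R_1R_2,\qquad (R-q)(R+1)=0.$$
It is a *Hecke symmetry* if, in addition, its half adjoint
$$R^\sharp:V^*\otimes V\to V\otimes V^*,\qquad \langle R^\sharp(\xi\otimes v),w\rangle=(\xi\otimes\mathrm{id})R(v\otimes w),$$
is invertible. Let $S$ and $\Lambda$ be the quotients of the tensor algebra of $V$ by the ideals generated by $\operatorname{im}(R-q)$ and $\operatorname{im}(R+1)$. Put
$$P_S(t)=\sum_{k\ge0}(\dim S_k)\,t^k,\qquad P_\Lambda(t)=\sum_{k\ge0}(\dim\Lambda_k)\,t^k.$$
For a polynomial $F$ with $F(0)\ne0$, put $F^\vee(t)=t^{\deg F}F(1/t)$. We call $F$ *reciprocal* if $F^\vee=F$, and *skew-reciprocal* if $F(-t)$ is reciprocal.

**Theorem** (Dung–Hai [DH]). *For every Hecke symmetry, $P_S$ and $P_\Lambda$ are rational functions. In lowest terms, their numerators are reciprocal and their denominators are skew-reciprocal.*

### Previous work

The following was known before [DH], and is also the starting point there.

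**Proposition A.** *For every Hecke operator there are $N,D\in\mathbb Q[t]$, with constant term $1$ and positive leading coefficients, such that, in lowest terms,*
$$P_S(t)=\frac{D(t)}{N(-t)},\qquad P_\Lambda(t)=\frac{N(t)}{D(-t)}.$$

The relation $P_S(-t)P_\Lambda(t)=1$ is due to Gurevich [G]. The rest is due to Hai [H1] and Davydov [Da], who showed moreover that all roots of $N$ and $D$ are negative. Skryabin [S] gave an algebraic proof of rationality.

Proposition A does not imply reciprocity. For example, the Hecke operator $R=q\cdot\mathrm{id}$ has $P_\Lambda=1+(\dim V)t$. For completeness we prove Proposition A in the appendix.

Lyubashenko and Gurevich proved the Theorem when $\Lambda$ is finite-dimensional (see [G]). The only general proof I know is that of [DH], to which later accounts such as [GPS] refer. It uses:

- the Hopf algebra attached to $R$, its integral, and orthogonality relations;
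- a criterion for a simple comodule to be projective and injective;
- the Littlewood–Richardson rule and a factorization formula for hook Schur functions.

### What is new

The contribution is the proof, which uses none of these tools. We define a two-sided sequence $p_k(R)$, $k\in\mathbb Z$, from the powers of the half adjoint, and show two things.

1. The terms with $k\ge1$ determine $P_S$ (Lemma 1).
2. For $k\geq 1$, the term $p_{-k}(R)$ is a fixed multiple of $p_k(R^{-1})$ (Lemma 2).

Since $R$ and $R^{-1}$ define the same algebra $S$, this gives the symmetry $t\leftrightarrow1/t$.

The computations are standard $R$-matrix technique. Lemma 1 is the specialization at the identity matrix of the quantum Newton identities [IOP, Corollary 1]. Formulas (7) and (8) are forms of identities listed in [GPS, §2]. The step I have not found in the literature is to read these identities as a statement about negative powers and to deduce reciprocity from it. Both lemmas are proved in full.

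## 2. Positive powers

Write $I=\mathrm{id}_V$, and write $\operatorname{tr}_i$ for the partial trace over factor $i$. A partial trace is cyclic with respect to operators that act only on the traced factors.

For $A\in\operatorname{End}(V\otimes V)$, define linear operators on $\operatorname{End}V$ by
$$\Phi_A(X)=\operatorname{tr}_2\big(A(I\otimes X)\big),\qquad \Phi_A^*(X)=\operatorname{tr}_1\big(A(X\otimes I)\big).$$
They are adjoint for the trace form:
$$\operatorname{tr}\big(\Phi_A(X)Y\big)=\operatorname{tr}\big(A(Y\otimes X)\big)=\operatorname{tr}\big(X\Phi_A^*(Y)\big).$$
If $X$ is the rank-one map $u\mapsto\xi(u)v$, then $\Phi_R^*(X)w=(\xi\otimes\mathrm{id})R(v\otimes w)$. Thus $\Phi_R^*$ is $R^\sharp$, and *a Hecke operator $R$ is a Hecke symmetry exactly when $\Phi_R$ is invertible.*

For $k\ge1$, and for all $k\in\mathbb Z$ if $\Phi_A$ is invertible, put
$$p_k(A)=\operatorname{tr}\big(\Phi_A^{k-1}(I)\big)=\operatorname{tr}\big((\Phi_A^*)^{k-1}(I)\big).$$
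The generating series of the terms with $k\geq1$ is a rational function:
$$T_A(t)=\sum_{k\ge1}p_k(A)\,t^k=t\operatorname{tr}\big((1-t\Phi_A)^{-1}(I)\big).\tag{1}$$

**Lemma 1.** *For every Hecke operator $R$,*
$$\frac{P_S(qt)}{P_S(t)}=1+(q-1)T_R(t)\quad\text{if }q\ne1,\qquad\quad \frac{tP_S'(t)}{P_S(t)}=T_R(t)\quad\text{if }q=1.\tag{2}$$

*Proof.* Put $h_k=\dim S_k$. Consider the usual symmetrizer on $V^{\otimes k}$,
$$\pi_k=\frac1{[1][2]\cdots[k]}\sum_{w\in\mathfrak S_k}R_w,$$
where $R_w$ is the product of the $R_i$ along a reduced word for $w$. It satisfies $R_i\pi_k=\pi_kR_i=q\pi_k$, and it induces the identity on $S_k=V^{\otimes k}/\sum_i\operatorname{im}(R_i-q)$. Hence it is a projector of rank $h_k$ onto the common $q$-eigenspace of the $R_i$.

Let $k\geq2$ and $\pi'=I\otimes\pi_{k-1}$. Decomposing $\mathfrak S_k$ into cosets of the stabilizer of $1$ gives
$$[k]\pi_k=(1+R_1+R_2R_1+\dots+R_{k-1}\cdots R_1)\,\pi'.$$
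Multiply on the left by $\pi'$. Since $\pi'\pi_k=\pi_k$ and $\pi'R_i=q\pi'$ for $i\ge2$, we get
$$[k]\pi_k=\pi'+[k-1]\,\pi'R_1\pi'.\tag{3}$$

Put $U_k=[k]\operatorname{tr}_{2,\dots,k}\pi_k\in\operatorname{End}V$, so that $U_1=I$. Apply $\operatorname{tr}_{2,\dots,k}$ to (3). By cyclicity we may replace $\pi'R_1\pi'$ by $R_1\pi'$, and so
$$U_k=h_{k-1}I+\Phi_R(U_{k-1}).$$
Therefore $U_k=\sum_{j=1}^kh_{k-j}\Phi_R^{j-1}(I)$. Taking the trace gives
$$[k]\,h_k=\sum_{j=1}^kh_{k-j}\,p_j(R),$$
which is (2), coefficient by coefficient. ∎

## 3. Negative powers

**Lemma 2.** *Let $R$ be a Hecke symmetry, and put $\beta=p_0(R)$ and $\kappa=1-(q-1)\beta$. Then*
$$p_{-k}(R)=q^{-1}\kappa\,p_k(R^{-1})\qquad(k\ge1).\tag{4}$$
*Consequently, as rational functions,*
$$T_R(1/t)=-\beta-q^{-1}\kappa\,T_{R^{-1}}(t).\tag{5}$$

*Proof.* Write $\Phi=\Phi_R$ and $\Psi=\Phi^*_{R^{-1}}$. Let $B\in\operatorname{End}V$ be the solution of $\Phi_R^*(B)=I$. By adjointness,
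$$\operatorname{tr}Y=\operatorname{tr}\big(\Phi(Y)B\big)\qquad\text{for all }Y\in\operatorname{End}V.\tag{6}$$
Taking $Y=\Phi^{-1}(I)$ gives $\beta=\operatorname{tr}B$.

Write the braid relation as
$$R_1^{-1}R_2R_1=R_2R_1R_2^{-1}.$$
Multiply it by $B\otimes I\otimes Y$ and take the trace over factors $1$ and $3$. On the left, the trace over factor $3$ replaces $R_2$ by $X=\Phi(Y)$ acting on factor $2$. On the right, the trace over factor $1$ replaces $R_1$ by the identity, so $R_2$ and $R_2^{-1}$ cancel and we are left with $(\operatorname{tr}Y)I$. By (6),
$$\operatorname{tr}_1\big((B\otimes I)\,R^{-1}(I\otimes X)\,R\big)=\operatorname{tr}(XB)\,I.\tag{7}$$
This holds for every $X$, because $\Phi$ is surjective.

Now use matrix entries, with upper indices for rows and summation over repeated indices. Comparing the coefficients of $X^j_u$ in the $(i,l)$ entry of (7) gives
$$(R^{-1})^{bi}_{ej}\,R^{eu}_{al}\,B^a_b=\delta^i_l\,B^u_j.$$
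Contract this with $Z^l_u$, for an arbitrary $Z\in\operatorname{End}V$. Since $\Phi(Z)^e_a=R^{eu}_{al}Z^l_u$ and $\Psi(W)^i_j=(R^{-1})^{bi}_{ej}W^e_b$, the result is
$$\Psi\big(\Phi(Z)B\big)=ZB.\tag{8}$$

By (8) and induction, $\Psi^k(B)=\Phi^{-k}(I)B$ for $k\ge0$. The Hecke relation $R^{-1}=q^{-1}(R-(q-1))$ gives $\Psi(B)=q^{-1}\kappa I$. Hence, using (6), for $k\ge1$ we have
$$p_{-k}(R)=\operatorname{tr}\big(\Phi^{-k}(I)B\big)=\operatorname{tr}\big(\Psi^k(B)\big)=q^{-1}\kappa\operatorname{tr}\big(\Psi^{k-1}(I)\big).$$
This is (4). Finally, by (1), the expansion of $T_R(1/t)$ at $t=0$ is
$$T_R(1/t)=\operatorname{tr}\big((t-\Phi)^{-1}(I)\big)=-\sum_{k\ge0}p_{-k}(R)\,t^k,$$
so (4) gives (5). ∎

## 4. Proof of the Theorem

Write $P=P_S$, which is rational by Proposition A. We claim that the nonzero rational function
$$G(t)=P(1/t)/P(t)$$
is a constant times a power of $t$. It suffices to show that $G$ has no zero or pole in $\overline K^{\times}$.

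*Case $q\ne1$.* The operator $R^{-1}$ is a Hecke operator with parameter $q^{-1}$. It defines the same algebra $S$, since $\operatorname{im}(R^{-1}-q^{-1})=\operatorname{im}(R-q)$. Applying Lemma 1 to $R$, then (5), then Lemma 1 to $R^{-1}$, we get
$$\frac{P(q/t)}{P(1/t)}=1+(q-1)T_R(1/t)=\kappa\big(1+(q^{-1}-1)T_{R^{-1}}(t)\big)=\kappa\,\frac{P(t/q)}{P(t)}.$$
Thus $G(t/q)=\kappa G(t)$, and in particular $\kappa\ne0$. The finite set of zeros and poles of $G$ in $\overline K^\times$ is therefore stable under multiplication by $q$. Since $q$ has infinite order, this set is empty.

*Case $q=1$.* Here $R^{-1}=R$ and $\kappa=1$. Lemma 1 and (5) give
$$tG'(t)/G(t)=-T_R(1/t)-T_R(t)=\beta.$$
A zero or pole of $G$ in $\overline K^\times$ would be a pole of the left side, so there is none. This proves the claim.

Let $m=\deg N$ and $n=\deg D$. The definition of $G$ reads
$$(-1)^m\,t^{m-n}\,\frac{D^\vee(t)}{N^\vee(-t)}=G(t)\,\frac{D(t)}{N(-t)}.$$
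Both fractions are in lowest terms, and both are finite and nonzero at $t=0$. By the claim they differ by a constant factor. Hence $N^\vee=aN$ and $D^\vee=bD$ for some constants $a,b$.

Comparing constant terms in $N^\vee=aN$ shows that $a$ is the leading coefficient of $N$, so $a$ is a positive rational number. Comparing leading coefficients gives $1=a^2$. Thus $a=1$, and likewise $b=1$. So $N$ and $D$ are reciprocal, which is the Theorem. ∎

**Remarks.**

1. The coefficients of $N$ and $D$ are integers, as is also shown in [DH]. This follows from Fatou's lemma: if a series in $\mathbb Z[[t]]$ is a quotient of coprime polynomials in $\mathbb Q[t]$ with constant term $1$, then both lie in $\mathbb Z[t]$.

2. The proof gives $G=(-1)^mt^{m-n}$. Hence $\operatorname{tr}B=(1-q^{n-m})/(q-1)$ if $q\ne1$, and $\operatorname{tr}B=m-n$ if $q=1$. This is Hai's formula for the quantum rank. In the Hopf-algebraic approach it is an input to the construction of the integral (see [H2, §2]). Here it is a by-product.

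## Appendix. Proof of Proposition A

This appendix reproves a known result. The method is that of [H1, Da, S], combined with Kronecker's classical argument on Hankel determinants. Here $R$ is any Hecke operator, $h_k=\dim S_k$, and $h_k=0$ for $k<0$.

**Step 1: the two series.** The operator $\tilde R=-R/q$ is a Hecke operator with parameter $q^{-1}$, and its algebra $S$ is $\Lambda$. By (1), $T_{\tilde R}(t)=-q\,T_R(-t/q)$. Put $F(t)=P_S(-t)P_\Lambda(t)$. Lemma 1, applied to $R$ and $\tilde R$, gives $F(t/q)=F(t)$ if $q\ne1$, and $F'=0$ if $q=1$. In both cases $F=1$.

It is therefore enough to prove the following statement, and apply it to both $R$ and $\tilde R$:

> $P_S$ is rational, and if $Q$ is its reduced denominator with $Q(0)=1$, then $Q(-t)$ has positive leading coefficient.

**Step 2: determinants.** We use the standard description of the Hecke algebras $\mathcal H_k(q)$ when all $[j]\neq0$ ([DJ]; see the summary in [S, §1]). The algebra $\mathcal H_k(q)$ is split semisimple of dimension $k!$, with simple modules $S^\lambda$ for $\lambda\vdash k$. The map $S^\lambda\mapsto s_\lambda$ identifies the sum of the Grothendieck groups, under the induction product, with the ring of symmetric functions. The module $S^{(k)}$ is one-dimensional, and every generator acts on it by $q$.

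Let $d_\lambda\ge0$ be the multiplicity of $S^\lambda$ in $V^{\otimes|\lambda|}$, so that $d_{(k)}=h_k$. By Frobenius reciprocity, $s_\lambda\mapsto d_\lambda$ is a ring homomorphism. The Jacobi–Trudi and Pieri formulas give
$$d_\lambda=\det(h_{\lambda_i-i+j}),\qquad h_1d_\lambda=\sum_{\mu=\lambda+\square}d_\mu.$$
By the second formula, $d_\lambda=0$ implies $d_\mu=0$ for all $\mu\supseteq\lambda$. Some $d_\lambda$ does vanish. Otherwise every $\mathcal H_k(q)$ would act faithfully on $V^{\otimes k}$, which is impossible once $k!>(\dim V)^{2k}$.

For $r,k\ge1$, put
$$\Delta_r(k)=d_{(k^r)}=\det(h_{k-i+j})_{1\le i,j\le r}.$$
Let $m\ge0$ be minimal such that $\Delta_{m+1}(k)=0$ for some $k$, and hence for all large $k$. If $m=0$, then $P_S$ is a polynomial and $Q=1$. So assume $m\geq1$. Then $\Delta_m(k)>0$ for all $k\ge1$.

**Step 3: the recurrence.** The $m\times(m+1)$ matrix $M_k=(h_{k-i+j})$ has rank $m$, so its kernel is a line. For large $k$ the matrix defining $\Delta_{m+1}(k+1)$ is singular. Its first $m$ rows form $M_{k+1}$, and its last $m$ rows form $M_k$. Hence $\ker M_k=\ker M_{k+1}$ for all large $k$.

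By Cramer's rule, this common line is spanned by a rational vector $(c_m,\dots,c_0)$ with
$$c_0=1,\qquad(-1)^mc_m=\Delta_m(k+1)/\Delta_m(k)>0.$$
Thus $\sum_{l=0}^mc_lh_{k-l}=0$ for all large $k$. In other words, $QP_S$ is a polynomial, where $Q=\sum_lc_lt^l$.

A denominator of degree less than $m$ would give a linear relation among the columns of the matrix defining $\Delta_m(k)$ for large $k$, contradicting $\Delta_m(k)>0$. So $Q$ is the reduced denominator, and $Q(-t)$ has leading coefficient $(-1)^mc_m>0$. ∎
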